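\documentclass[a4paper,fleqn,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Elliptic height models of any rank and factorized DWPF]
{Elliptic height models of any rank with factorized
domain wall partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate in product form the domain wall partition functions of two
families of elliptic height models with external fields:
{\bf 1.} A $gl(1|n)$-type model with $2^n$ states per edge, for every $n$, and
{\bf 2.} Its $N$-state restriction at roots of unity, for every $N$.
The case $n=1$ contains both height models treated by Foda, Wheeler and
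Zuparic. A trigonometric limit of the second family proves their conjecture
on the $N$-state Deguchi-Akutsu vertex model.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Factorization in trigonometric vertex models}
Foda, Wheeler and Zuparic \cite{fwz1} found a product formula for the domain
wall partition function (DWPF) of the $N$-state Deguchi-Akutsu model
\cite{da}. They proved it for $N\le4$ and conjectured it for all $N$. In
higher rank, Aggarwal, Borodin and Wheeler \cite{abw} factorized the DWPF of
the fused $U_q(\widehat{sl}(1|n))$ vertex model, whose edges carry subsets
of $n$ fermionic colours.

\subsection{Factorization in elliptic height models}
In \cite{fwz2}, Foda, Wheeler and Zuparic obtained product formulas for a
Felderhof-type height model and for the $gl(1|1)$ model of Deguchi and Martin
\cite{dm}. Motegi extended these to wavefunctions and scalar products
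\cite{m1,m2}. All of this concerns two states per edge. The higher rank
elliptic partition functions of \cite{gms} belong to $gl(n)$ and are sums
rather than products. We know of no earlier factorized elliptic DWPF in which
more than two states propagate, and of no earlier proof of the conjecture of
\cite{fwz1}.

\subsection{Triangularity}
The proofs in \cite{fwz1,fwz2} count zeros in one rapidity. We instead write
the face weight as a product of two commuting operators. One moves colours
only to the right and the other only to the left. Domain wall boundaries
force both to act through their diagonal entries, which are products.

Several ingredients are borrowed. Factorizing an $R$-matrix into operators
that exchange one parameter each is an idea of Derkachov \cite{der}; for
trigonometric versions see \cite{bm,kor}. Building such operators from merges
and splits follows the web calculus of \cite{ckm}. The elliptic identity that
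we need, and the device of specializing it to arithmetic progressions, are
taken from Kajihara and Noumi \cite{kn}; see also \cite{ros}. Elliptic $sl_2$
modules with continuous spin, and their quotients at roots of unity, go back
to \cite{fv}.

\subsection{Summary of results}
{\bf 1.} For every $n$ we construct an elliptic height model with $n$
fermionic colours, arbitrary crossing parameter and a continuous external
field on each line, and prove its Yang-Baxter equation
(Theorem~\ref{ybe}).
{\bf 2.} We factorize its partition function on any lattice of lines that
cross at most once, with any nested boundary states (Theorem~\ref{main}).
This includes the $L\times L$ DWPF (Corollary~\ref{dwpf}), whose case $n=1$
gives both formulas of \cite{fwz2}.
{\bf 3.} We deduce the DWPF of an elliptic $N$-state model for every $N$
(Corollary~\ref{nstate}), and prove the conjecture of \cite{fwz1}
(Theorem~\ref{conj}).

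\subsection{Outline of paper}
Section {\bf 1} fixes definitions and recalls one identity.
Section {\bf 2} treats the $gl(1|n)$-type model, and Section {\bf 3} the
$N$-state models. Section {\bf 4} describes some extensions and what is left
open.

\section{Height models}

\subsection{Elliptic functions}
Fix $\eta\neq0$ and $\tau$ with $\operatorname{Im}\tau>0$, and put
\[
[u]=\sin(\pi\eta u)\prod_{m\ge1}
\bigl(1-2e^{2\pi im\tau}\cos(2\pi\eta u)+e^{4\pi im\tau}\bigr)
\bigl(1-e^{2\pi im\tau}\bigr).
\]
This function is odd and entire, and $[u+1/\eta]=-[u]$. The trigonometric
case $\tau=i\infty$ is allowed. We write $[u]_k=[u][u-1]\cdots[u-k+1]$ and
$[k]!=[k]_k$.

\subsection{Heights and restrictions}
The \emph{colours} are $1,\dots,n$. A \emph{state} is a set $S$ of colours,
with indicator vector $e_S$. A \emph{height} is a vector $h\in\CC^n$. An edge
with state $S$ and external field $p\in\CC$, written $(S,p)$, leads from $h$
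to
\begin{equation}\label{step}
h+(p-|S|)\one+e_S,\qquad \one=(1,\dots,1).
\end{equation}
For $n\ge2$ the field and the two heights determine the state. For $n=1$ we
keep the state as a label.

A height is \emph{admissible} if $[h_a-h_b]\neq0$ for all $a\ne b$.
Configurations use admissible heights only. For generic differences $h_a-h_b$
this is no restriction, but we also allow special differences, which
Section {\bf 3} needs. Rapidities, fields and the common shift of all heights
along $\one$ are generic, and our identities are between meromorphic
functions of these variables.

\subsection{Faces and flow lines}
Each line carries a rapidity $u$ and a field $p$, and we put
$u^\pm=u\pm p/2$. A horizontal line $(u,p)$ and a vertical line $(v,q)$ cross
inside a face
\begin{equation}\label{face}
\begin{array}{ccc}
\alpha&\xrightarrow{\ (C,q)\ }&\beta'\\[2pt]
{\scriptstyle(A,p)}\big\downarrow\phantom{\scriptstyle(A,p)}&&
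\phantom{\scriptstyle(D,p)}\big\downarrow{\scriptstyle(D,p)}\\[2pt]
\beta&\xrightarrow{\ (B,q)\ }&\gamma
\end{array}
\qquad e_A+e_B=e_C+e_D .
\end{equation}

\subsection{Paths}
A \emph{path} is a sequence of admissible heights $h^0,\dots,h^M$ joined by
edges $(S_1,p_1),\dots,(S_M,p_M)$. We work in vector spaces that have as a
basis the paths with given $h^0$ and given fields. Face weights are then
matrix elements of an operator that takes the path $(\alpha,\beta,\gamma)$ in
\eqref{face} to a combination of paths $(\alpha,\beta',\gamma)$.

\subsection{An elliptic identity}
Given variables $z_c$ and disjoint index sets $X,Y$, put
\[
\br XY=\prod_{a\in X,\ b\in Y}\frac{[z_b-z_a-1]}{[z_b-z_a]} .
\]
We write $\br XY_S$ for the same product with $z_c$ replaced by $z_c+1$ for
all $c\in S$. The following result and its proof are from \cite{kn}.

\begin{theorem}\label{kernel}
If $I,J$ are disjoint and $|I|=|J|$, then for every $d$
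\[
\sum_{X\subset I,\ |X|=d}\br{I\setminus X}{X}\br XJ
=\sum_{Y\subset J,\ |Y|=d}\br{Y}{J\setminus Y}\br IY .
\]
\end{theorem}

\begin{proof}
Frobenius' formula \cite{frob} states that, with $\sigma=\sum_i(x_i-y_i)$,
\[
\Delta(x,y):=\det\left(\frac{[\lambda+x_i-y_j]}{[\lambda][x_i-y_j]}\right)
=\frac{[\lambda+\sigma]}{[\lambda]}\,
\frac{\prod_{i<j}[x_i-x_j][y_j-y_i]}{\prod_{i,j}[x_i-y_j]} .
\]
Let $H$ be this matrix, and $H'$ the matrix with every $x_i-y_j$ lowered by
$1$. Expanding the coefficient of $t^d$ in $\det(H+tH')$ by rows and by
columns gives
$\sum_{|X|=d}\Delta(x-e_X,y)=\sum_{|Y|=d}\Delta(x,y+e_Y)$.
Set $x=(z_i)_{i\in I}$ and $y=(z_j-1)_{j\in J}$, and divide by
$\Delta(x,y)[\lambda+\sigma-d]/[\lambda+\sigma]$.
\end{proof}

\section{A $gl(1|n)$-type height model}

The name refers to the state space, which is that of \cite{abw}. No
representation theory is used in this section.

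\subsection{Merging and splitting}
Let consecutive edges $(A,p)$, $(B,q)$ join the heights
$\alpha,\beta,\gamma$. If $A\cap B=\emptyset$, put
\begin{equation}\label{Gamma}
\Gamma(\alpha,\beta,\gamma)=
\frac{[p]_{|A|}[q]_{|B|}}{[p+q]_{|A|+|B|}}
\prod_{a\in A}\frac{[\gamma_a]}{[\beta_a]}
\prod_{b\in B}\frac{[\alpha_b]}{[\beta_b]}
\prod_{a\in A,\ b\in B}\frac{[\alpha_b-\alpha_a-1]}{[\alpha_b-\alpha_a]} .
\end{equation}
\emph{Merging} replaces the two edges by $(A\cup B,p+q)$, with coefficient
$1$ if $A\cap B=\emptyset$ and $0$ otherwise. \emph{Splitting} an edge
$(S,p+q)$ into fields $(p,q)$ replaces it by the sum, over all
$S=A\sqcup B$ with $\beta$ admissible, of the two edges $(A,p),(B,q)$ with
coefficient $\Gamma(\alpha,\beta,\gamma)$. Operations on different edges
commute.

\begin{lemma}\label{adm}
$\Gamma(\alpha,\beta,\gamma)$ is finite if $\alpha$ or $\gamma$ is
admissible. It vanishes if both are admissible and $\beta$ is not.
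\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$ we have $\alpha_b-\alpha_a=\gamma_b-\gamma_a$,
which gives the first claim. Suppose $[\beta_b-\beta_a]=0$ with $a\ne b$.
Since $\alpha$ is admissible, exactly one of the two colours lies in $A$, say
$a$. Since $\gamma$ is admissible, $b\in B$. Then
$[\alpha_b-\alpha_a-1]=[\beta_b-\beta_a]=0$.
\end{proof}

\begin{lemma}\label{assoc}
The two ways of merging three edges into one agree. So do the two ways of
splitting one edge into three with given fields.
\end{lemma}

\begin{proof}
Both merges have coefficient $1$ if the three states are pairwise disjoint,
and $0$ otherwise. For edges $(A,p),(B,q),(C,r)$ joining
$\alpha,\beta,\gamma,\delta$, both
$\Gamma(\alpha,\beta,\gamma)\Gamma(\alpha,\gamma,\delta)$ and
$\Gamma(\beta,\gamma,\delta)\Gamma(\alpha,\beta,\delta)$ equal
\[
\frac{[p]_{|A|}[q]_{|B|}[r]_{|C|}}{[p+q+r]_{|A|+|B|+|C|}}
\prod_{a\in A}\frac{[\delta_a]}{[\beta_a]}
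\prod_{b\in B}\frac{[\alpha_b][\delta_b]}{[\beta_b][\gamma_b]}
\prod_{c\in C}\frac{[\alpha_c]}{[\gamma_c]}\,
\br AB\br AC\br BC
\]
with $z=\alpha$.
\end{proof}

\subsection{Two triangular operators}
Consider two consecutive edges with fields $(p,q)$. The operator $F^{(k)}$
splits the first into fields $(p-k,k)$ and merges the piece of field $k$ with
the second. The operator $E^{(l)}$ splits the second into fields $(l,q-l)$
and merges the piece of field $l$ with the first.

\begin{lemma}\label{square}
If $p+l=q+k$, then $E^{(l)}F^{(k)}=F^{(k)}E^{(l)}$ on edges with fields
$(p,q)$.
\end{lemma}

\begin{proof}
Both products end with fields $(q,p)$. In the notation of \eqref{face}, the
claim is
\begin{equation}\label{sq}
\sum_{P}\Gamma(\alpha,\mu,\beta)\,\Gamma(\mu,\beta',\gamma)
=\sum_{Q}\Gamma(\beta,\nu,\gamma)\,\Gamma(\alpha,\beta',\nu).
\end{equation}
Here $A\cap B\subset P\subset A\cap C$ and $A\cup C\subset Q\subset A\cup B$.
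The edges $(P,p-k)$ and $(Q,p+l)$ lead from $\alpha$ to $\mu$ and to $\nu$.

By Lemma~\ref{adm}, every factor in \eqref{sq} is finite when the four
corners are admissible, and terms with $\mu$ or $\nu$ inadmissible vanish.
By continuity it is therefore enough to treat generic $\alpha$.

\medskip\noindent\emph{Step 1: An identity for sets.}
Let $A,B,C,D$ be any finite index sets with $e_A+e_B=e_C+e_D$ and $|A|=|D|$.
Let $P,Q$ range as above, with fixed sizes such that $|P|+|Q|=|A|+|C|$. We
claim that
\begin{equation}\label{pure}
\sum_P\br{P}{A\setminus P}\br{C\setminus P}{D}_P
=\sum_Q\br{Q\setminus A}{B\setminus(Q\setminus A)}_A\br{C}{Q\setminus C}.
\end{equation}
Put $T=A\cap B=C\cap D$, and decompose into disjoint sets
\[
A=T\cup I\cup U,\quad B=T\cup J\cup V,\quad
C=T\cup I\cup V,\quad D=T\cup J\cup U .
\]
Then $|I|=|J|$. We have $P=T\cup(I\setminus X)$ and $Q=A\cup V\cup Y$, where
$X\subset I$ and $Y\subset J$ have the same fixed size. Since
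$\br{Z}{T}_T=\br TZ^{-1}$ for $Z$ disjoint from $T$, the two summands are
\[
\frac{\br{T\cup(I\setminus X)}{X\cup U}\br{X\cup V}{J\cup U}}{\br{T}{X\cup V}}
=\Lambda\,\br{I\setminus X}{X}\br XJ,
\]
\[
\frac{\br{Y\cup V}{J\setminus Y}\br{T\cup I\cup V}{Y\cup U}}{\br{T}{Y\cup V}}
=\Lambda\,\br{Y}{J\setminus Y}\br IY,
\]
with $\Lambda=\br TU\br IU\br VJ\br VU/\br TV$. So \eqref{pure} follows from
Theorem~\ref{kernel}.

\medskip\noindent\emph{Step 2: Integer fields.}
Let $\eta$ be real and irrational, and let $k$, $l$ and $r=p-k=q-l$ be
integers $\ge n$. Every edge in \eqref{sq} then has an integer field $\ge n$.
Put $z_a=\alpha_a$, and add auxiliary colours $1^*,2^*,\dots$ with
$z_{i^*}=-i$. Along any path from $\alpha$, enlarge each state $S$ to a set
$\tilde S$ whose size is the field of its edge, by adding the first auxiliary
colours not yet used.

Let edges $(S_1,p_1),(S_2,p_2)$ with disjoint states join heights
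$h,h',h''$. Suppose they start at $\alpha$, in which case we put
$\tilde S=\emptyset$, or follow one edge from $\alpha$ with enlarged state
$\tilde S$. Let $S_1^*,S_2^*$ be their sets of auxiliary colours, of sizes
$m_1,m_2$. By \eqref{step}, $h_a$ is $z_a+(e_S)_a$ plus the number of
auxiliary colours in $\tilde S$. Hence, for $a\in S_1$ and $b\in S_2$,
telescoping gives
\[
\br{a}{S_2^*}_{\tilde S}=\frac{[h''_a]}{[h'_a]},\qquad
\br{S_1^*}{b}_{\tilde S}=\frac{[h_b]}{[h'_b]},\qquad
\br{S_1^*}{S_2^*}=\frac{[m_1+m_2]!}{[m_1]!\,[m_2]!},
\]
and therefore
\begin{equation}\label{string}
\br{\tilde S_1}{\tilde S_2}_{\tilde S}
=\frac{[p_1+p_2]!}{[p_1]!\,[p_2]!}\;\Gamma(h,h',h'').
\end{equation}

Apply \eqref{pure} to $\tilde A,\tilde B,\tilde C,\tilde D$, summing over
sets of sizes $p-k$ and $p+l$. No denominator vanishes, because $\eta$ is
irrational, $\alpha$ is generic and $T$ contains no auxiliary colour. Now
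$\br XY=0$ whenever $(i+1)^*\in X$ and $i^*\in Y$ for some $i$. So the first
factor of each summand vanishes unless the auxiliary part of the summation
set is an initial segment $\{1^*,\dots,i^*\}$.

The remaining summation sets are exactly the enlargements of the edges
$(P,p-k)$ and $(Q,p+l)$ in \eqref{sq}. All of these occur, since every field
is at least $n$. By \eqref{string}, each side of \eqref{pure} is
$[r+k+l]!/([r]!\,[k]!\,[l]!)$ times the corresponding side of \eqref{sq}.
This factor is non-zero, so \eqref{sq} holds.

\medskip\noindent\emph{Step 3: Continuation.}
Clear denominators in \eqref{sq}. The difference of the two sides becomes
entire in $r,k,l,\eta$, with period $2/\eta$ in each of $r,k,l$. For real
irrational $\eta$, the integers $\ge n$ are dense in $\mathbb R$ modulo
$2/\eta$. So the difference vanishes for real $r,k,l$, hence for complex
$r,k,l$, and hence for all $\eta$.
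\end{proof}

\subsection{The weights}
Put $g(h,S)=\prod_{a\in S}[h_a]$. For the face \eqref{face} take
$k=u^+-v^+$ and $l=u^--v^-$, so that $p+l=q+k=u^+-v^-$. Its weight is
\begin{equation}\label{W}
W=[u^+-v^-]_n\;\frac{g(\alpha,C)\,g(\beta',D)}{g(\alpha,A)\,g(\beta,B)}
\sum_{A\cap B\subset P\subset A\cap C}
\Gamma(\alpha,\mu,\beta)\,\Gamma(\mu,\beta',\gamma),
\end{equation}
where the edge $(P,p-k)$ leads from $\alpha$ to $\mu$.

To write this as an operator, give the $i$-th edge of a path two parameters
$x_i^-,x_i^+$, so that its field is $x_i^+-x_i^-$. On edges $i,i+1$ let
\[
E_i=E^{(x_i^--x_{i+1}^-)},\qquad F_i=F^{(x_i^+-x_{i+1}^+)} .
\]
Then $E_i$ exchanges $x_i^-$ with $x_{i+1}^-$, and $F_i$ exchanges $x_i^+$
with $x_{i+1}^+$. In a product, each operator uses the parameters of the path
on which it acts. The weights \eqref{W} are the matrix elements of
\begin{equation}\label{Wi}
W_i=[x_i^+-x_{i+1}^-]_n\;G\,E_iF_i\,G^{-1},
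\end{equation}
where $G$ multiplies a path by $\prod_jg(h^{j-1},S_j)$.

\subsection{The Yang-Baxter equations}

\begin{theorem}\label{ybe}
$E_iF_j=F_jE_i$ for all $i,j$, and $W_iW_{i+1}W_i=W_{i+1}W_iW_{i+1}$.
\end{theorem}

\begin{proof}
The first claim is clear for $|i-j|\ge2$, and is Lemma~\ref{square} for
$j=i$. For $j=i+1$, both products split edge $i+1$ into the same three fields
and merge the outer pieces with their neighbours. For $j=i-1$, both merge
edge $i$ with the same piece from each neighbour. Lemma~\ref{assoc} covers
these two cases.

Next we show that, on three edges with fields $(p,q,r)$,
\begin{equation}\label{verma}
F_1^{(k)}F_2^{(k+k')}F_1^{(k')}=F_2^{(k')}F_1^{(k+k')}F_2^{(k)} ,
\end{equation}
where the subscript gives the position. Let $\mathsf s$ split the first edge
into fields $(p-k-k',k+k')$, and let $\mathsf m$ merge the last two of four
edges.

The left side splits the first edge twice. By Lemma~\ref{assoc}, we may
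instead apply $\mathsf s$ and then split the new piece into $(k,k')$.
Postponing the merge with the last edge, the left side becomes
$\mathsf m\,E_2^{(q-k)}F_2^{(k')}\,\mathsf s$. The right side merges twice
with the last edge. By Lemma~\ref{assoc}, we may instead merge the two pieces
with each other and apply $\mathsf m$ at the end. Performing $\mathsf s$
first, the right side becomes $\mathsf m\,F_2^{(k')}E_2^{(q-k)}\,\mathsf s$.
After $\mathsf s$ the middle edges have fields $(k+k',q)$, so
Lemma~\ref{square} proves \eqref{verma}.

With $k'=x_1^+-x_2^+$ and $k=x_2^+-x_3^+$, \eqref{verma} reads
$F_1F_2F_1=F_2F_1F_2$. The statements of Lemmas~\ref{assoc} and \ref{square}
are symmetric under exchanging left and right, so the mirror argument gives
$E_1E_2E_1=E_2E_1E_2$. Hence the $E_iF_i$ satisfy the braid relation.
Conjugation by $G$ preserves it, and the scalars in \eqref{Wi} have the same
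product on both sides.
\end{proof}

\subsection{Lattices and nested boundary conditions}
Start from a path with $h^0=h$, whose $i$-th edge is crossed by line $i$ with
parameters $x_i^\pm$. Attach faces by applying $W_{i_1},\dots,W_{i_m}$ in
turn, so that no two lines cross twice. Let $w(k)$ be the line that crosses
the $k$-th edge of the final path.

The boundary conditions are \emph{nested} if the initial and final paths
carry the same states
\[
S_1\subset S_2\subset\dots\subset S_M .
\]
We assume that the initial path is admissible. Put $s_k=|S_k|$, and let $t_a$
be the number of $k$ with $a\notin S_k$. The partition function $Z$ is the
sum, over all configurations with these boundaries, of the product of the
face weights. It is a matrix element of $W_{i_m}\cdots W_{i_1}$.

\subsection{Domain wall boundary conditions (DWBC)}
The $L\times L$ square is the case $M=2L$. Its rows $(u_i,p_i)$ are numbered
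from the top and its columns $(v_j,q_j)$ from the left. The initial path runs
down the left side and along the bottom. The final path runs along the top
and down the right side. For DWBC, the left and top edges are empty, and the
bottom and right edges carry all $n$ colours. These conditions are nested. We
write $Z_{L\times L}$ for the partition function.

\subsection{Properties of the partition function}
By Theorem~\ref{ybe}, $W_{i_m}\cdots W_{i_1}$ is a scalar times
\begin{equation}\label{LU}
G\,(E_{i_m}\cdots E_{i_1})(F_{i_m}\cdots F_{i_1})\,G^{-1}.
\end{equation}
The differences $h^k_a-h^k_b$ depend on the states and not on the fields. So
the path with states $S_1,\dots,S_M$ is admissible for every ordering of the
parameters.

\subsubsection{Property 1: The $F_i$ preserve nested states}
Applied to a path with nested states, $F_i$ gives a multiple of the path with
the same states.

\begin{proof}
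The piece split from edge $i$ has its state inside $S_i\subset S_{i+1}$. Its
merge with edge $i+1$ vanishes unless that state is empty.
\end{proof}

\subsubsection{Property 2: The $E_i$ are triangular}
A diagonal matrix element of a product of $E_i$'s, that is, one between equal
sequences of states, is the product of the diagonal elements of the factors.

\begin{proof}
$E_i$ moves colours from edge $i+1$ to edge $i$. Each of its terms either
leaves all states unchanged or strictly decreases $\sum_kk\,|S_k|$.
\end{proof}

\subsubsection{Property 3: Diagonal elements telescope}
For fixed states, define
\[
\Phi_F(x^-,x^+)=\frac{\prod_{k\le j}[x_k^+-x_j^-]_{s_j}}{\prod_kg(h^k,S_k)},
\qquad
\Phi_E(x^-,x^+)=\frac{\prod_{k\le j}[x_k^+-x_j^-]_{s_k}}{\prod_kg(h^{k-1},S_k)} .
\]
The diagonal element of $F_i$ is the value of $\Phi_F$ after the exchange of
parameters divided by its value before. The same holds for $E_i$ and
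$\Phi_E$.

\begin{proof}
Both operators change only the height $h^i$, say to $\hat h^i$. By
\eqref{Gamma} with one state empty, the diagonal elements of $F_i$ and $E_i$
are
\begin{equation}\label{diag}
\frac{[x_{i+1}^+-x_i^-]_{s_i}}{[x_i^+-x_i^-]_{s_i}}\,
\frac{g(h^i,S_i)}{g(\hat h^i,S_i)},
\qquad
\frac{[x_{i+1}^+-x_i^-]_{s_{i+1}}}{[x_{i+1}^+-x_{i+1}^-]_{s_{i+1}}}\,
\frac{g(h^i,S_{i+1})}{g(\hat h^i,S_{i+1})} .
\end{equation}
Exchanging $x_i^+,x_{i+1}^+$ changes the numerator of $\Phi_F$ only through
its factor with $k=j=i$. Exchanging $x_i^-,x_{i+1}^-$ changes the numerator
of $\Phi_E$ only through its factor with $k=j=i+1$. The two ratios are
therefore \eqref{diag}.
\end{proof}

\subsection{The domain wall partition function}

\begin{theorem}\label{main}
For every $n$, every lattice as above and all nested boundary conditions,
\[
\boxed{\begin{aligned}
Z={}&\prod_{\substack{i<j\\ \text{lines $i,j$ cross}}}[x_i^+-x_j^-]_n
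\prod_{1\le k\le j\le M}
\frac{[x_{w(k)}^+-x_{w(j)}^-]_{s_k}\,[x_{w(k)}^+-x_j^-]_{s_j}}
     {[x_k^+-x_j^-]_{s_j}\,[x_{w(k)}^+-x_j^-]_{s_k}}\\
&\times\prod_{a=1}^n
\frac{\bigl[h_a+\sum_{k\le t_a}(x_{w(k)}^+-x_k^--s_k)\bigr]}
     {\bigl[h_a+\sum_{k\le t_a}(x_k^+-x_k^--s_k)\bigr]}
\end{aligned}}
\]
\end{theorem}

\begin{proof}
The first product collects the scalars in \eqref{Wi}. Write
$wx=(x_{w(1)},\dots,x_{w(M)})$. By Properties 1--3, the matrix element of
\eqref{LU} is
\[
(G\Phi_E)(wx^-,wx^+)\cdot\frac{\Phi_F}{\Phi_E}(x^-,wx^+)\cdot
\frac1{(G\Phi_F)(x^-,x^+)} .
\]
The numerators of $\Phi_E$ and $\Phi_F$ give the second product. The heights
cancel in $G\Phi_E$. Since $a\in S_k$ exactly when $k>t_a$, the heights in
the other two factors enter through
\[
\prod_k\frac{g(h^{k-1},S_k)}{g(h^k,S_k)}=\prod_a\frac{[h_a^{t_a}]}{[h_a^M]},
\qquad h_a^{t_a}=h_a+\sum_{k\le t_a}(x_k^+-x_k^--s_k).
\]
We need the value of this expression at $(x^-,wx^+)$ divided by its value at
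$(x^-,x^+)$. As $h^M$ is the same in both, this is the third product.
\end{proof}

\begin{corollary}\label{dwpf}
For every $n$ and $L$, and every admissible top-left height $h$,
\[
\boxed{\begin{aligned}
Z_{L\times L}={}&\prod_{a=1}^n
\frac{\bigl[h_a+\sum_{j=1}^L(v_j^+-u_j^-)\bigr]}{\bigl[h_a+\sum_{j=1}^Lp_j\bigr]}
\prod_{j=1}^L[p_j]_n\\
&\times\prod_{1\le i<j\le L}[u_i^+-u_j^-]_n\,[v_j^+-v_i^-]_n
\end{aligned}}
\]
\end{corollary}

\begin{proof}
Here $x=(u,v)$, $wx=(v,u)$ and $t_a=L$. Also $s_k=0$ for $k\le L$, and
$s_k=n$ for $k>L$. The first product in Theorem~\ref{main} is
$\prod_{i,j}[u_i^+-v_j^-]_n$, and the second is
\[
\frac{\prod_{i\le j}[u_i^+-u_j^-]_n\prod_{i,j}[v_i^+-v_j^-]_n}
     {\prod_{i,j}[u_i^+-v_j^-]_n\prod_{i\le j}[v_i^+-v_j^-]_n}.
\]
Multiplying the three products gives the result.
\end{proof}

\subsection{The case $n=1$}
For $n=1$, using the shorter side of \eqref{sq} each time, the six weights
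with top-left height $h$ are
\[
\begin{aligned}
a_+&=[u^+-v^-],& b_+&=\frac{[h][h+p+q]}{[h+p][h+q]}\,[u^--v^-],&
c_+&=\frac{[p][h+v^+-u^-]}{[h+p]},\\
a_-&=[v^+-u^-],& b_-&=[u^+-v^+],&
c_-&=\frac{[q][h+u^+-v^-]}{[h+q]} .
\end{aligned}
\]
A gauge transformation assigns a factor to each occupied edge. It multiplies
a weight by the factors of the top and right edges, and divides by those of
the left and bottom edges.

Assign $([\beta]/([\alpha][p]))^{1/2}$ to an occupied edge of field $p$ from
$\alpha$ to $\beta$, take $\eta=\frac12$, and replace $p,q,h$ by $2p,2q,2h$.
This gives the Felderhof-type weights of \cite{fwz2}. Alternatively, set
$p=q=1$, assign $[\alpha+1]$ to the same edge, and divide all weights by
$[1]$. This gives the $gl(1|1)$ weights used in \cite{fwz2}, with scalar
height $h+1$. In each case Corollary~\ref{dwpf} becomes the formula obtained
there.

\subsection{The opposite boundary conditions}
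If $S_1\supset\dots\supset S_M$, then the $E_i$ preserve the states. Apply
them first in \eqref{LU}. The $F_i$ are triangular and Property 3 holds for
any states, so the partition function is again a product.

\section{$N$-state models}

\subsection{Heights and restrictions}
Let $N\ge2$, let $N\eta$ be an integer coprime to $N$, and put $n=N-1$. Then
$[u+N]=\pm[u]$, and $[m]=0$ for an integer $m$ exactly when $N$ divides $m$.
Choose a top-left height whose components are congruent modulo $N$ to
\[
c-1,\ c-2,\ \dots,\ c-N+1
\]
in some order, with $c$ generic. This height is admissible.

An edge $(S,p)$ leads from it to an admissible height exactly when $S$
consists of the colours at $c-1,\dots,c-s$, for some $s\in\{0,\dots,N-1\}$.
Indeed, if the colour at $c-i$ is raised and $i\ge2$, then the colour at
$c-i+1$ must be raised too. The new height has the same form, with $c$
replaced by $c+p-2s$. So each edge has $N$ states, labelled by $s$, and each
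corner has a scalar height $c$.

\subsection{The weights}
Consecutive edges with labels $s,t$ and fields $p,q$ have disjoint states
exactly when $s+t\le N-1$. In that case \eqref{Gamma} telescopes to
\begin{equation}\label{GN}
\Gamma=\Gamma_0\,
\frac{[c+p+q-s-t]_s\,[c-s-1]_t}{[c+p-s]_s\,[c+p-2s-1]_t},
\qquad
\Gamma_0=\frac{[s+t]!}{[s]!\,[t]!}\,\frac{[p]_s[q]_t}{[p+q]_{s+t}} .
\end{equation}
Both $\Gamma$ and the ratio of $g$'s in \eqref{W} are unchanged when colours
are relabelled or one component of all heights is shifted by $N$. So the
weights depend on the heights and states only through $c$ and the four
labels. They satisfy the Yang-Baxter equations by Theorem~\ref{ybe}.

\subsection{The DWPF}
The DWBC put the label $0$ on the left and top, and $N-1$ on the bottom and
right. Corollary~\ref{dwpf} with $h_a=c-a$ gives the following.

\begin{corollary}\label{nstate}
For every $N\ge2$, the elliptic $N$-state model has
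\[
\boxed{\begin{aligned}
Z_{L\times L}={}&
\frac{\bigl[c-1+\sum_{j=1}^L(v_j^+-u_j^-)\bigr]_{N-1}}
     {\bigl[c-1+\sum_{j=1}^Lp_j\bigr]_{N-1}}\prod_{j=1}^L[p_j]_{N-1}\\
&\times\prod_{1\le i<j\le L}[u_i^+-u_j^-]_{N-1}\,[v_j^+-v_i^-]_{N-1}
\end{aligned}}
\]
\end{corollary}

\subsection{The Deguchi-Akutsu vertex model}
Now let $[y]=\sin\pi\eta y$, $\kappa^y=e^{-\pi i\eta y}$ and
$\rho=\kappa^{-2}$, a primitive $N$-th root of unity. The weights in
\cite{fwz1} are tabulated only for $N\le4$. For general $N$, the model of
\cite{da} is given by the $R$-matrix of the $N$-dimensional nilpotent modules
of $U_\kappa(\widehat{sl}_2)$. We fix conventions as follows.

The module $V(u,p)$ has basis $\ket0,\dots,\ket{N-1}$, with $\ket N=0$ and
\[
e_1\ket s=\frac{[s]}{[1]}\ket{s-1},\qquad
f_1\ket s=\frac{[p-s]}{[1]}\ket{s+1},\qquad
K_1\ket s=\kappa^{p-2s}\ket s,
\]
\[
e_0=\kappa^{2u}f_1,\qquad f_0=\kappa^{-2u}e_1,\qquad K_0=K_1^{-1}.
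\]
On a tensor product, $y\in\{e_i,f_i\}$ acts as
$y\otimes K_i^{-1/2}+K_i^{1/2}\otimes y$. The operators $e_1,f_1$ are adjoint
for the diagonal bilinear form in which $\ket s$ has square $[s]!/[p]_s$.

The vertex weights are the matrix elements, in orthonormal bases, of the
intertwiner $V(u,p)\otimes V(v,q)\to V(v,q)\otimes V(u,p)$. They are
normalized so that the vertex with all labels $0$ has weight
\begin{equation}\label{norm}
\prod_{k=0}^{N-2}(1-\rho^k\alpha\beta x),\qquad
\alpha=\kappa^q,\quad\beta=\kappa^p,\quad x=\kappa^{2(u-v)} .
\end{equation}
From here on $\alpha,\beta$ denote field variables, as in \cite{fwz1}.

This determines the weights, because $\ket0\otimes\ket0$ generates the tensor
product for generic parameters. Indeed, at $\kappa^{2v}=0$ the operator $e_0$
raises only the first label. Then $e_0$ and $f_1$ produce every basis vector,
by induction on the second label, and this is an open condition.

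Put $\alpha_j=\kappa^{q_j}$ and $\xi_j=\kappa^{-2v_j}$ for the columns, and
$\beta_i=\kappa^{p_i}$ and $\zeta_i=\kappa^{-2u_i}$ for the rows. The
variables $\xi_j,\zeta_i$ are the exponentiated rapidities of \cite{fwz1},
and the next formula is the one conjectured there.

\begin{theorem}\label{conj}
For every $N\ge2$, the DWPF of the $N$-state Deguchi-Akutsu model is
\[
\boxed{\begin{aligned}
Z^{DA}_{L\times L}={}&\prod_{j=1}^L\Bigl(\frac{\xi_j}{\zeta_j}\Bigr)^{(N-1)j}
\prod_{j=1}^L\prod_{k=0}^{N-2}
\sqrt{1-\rho^k\alpha_j^2}\,\sqrt{1-\rho^k\beta_j^2}\\
&\times\prod_{1\le i<j\le L}\prod_{k=0}^{N-2}
\Bigl(1-\rho^k\alpha_i\alpha_j\frac{\xi_i}{\xi_j}\Bigr)
\Bigl(1-\rho^k\beta_i\beta_j\frac{\zeta_j}{\zeta_i}\Bigr)
\end{aligned}}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Removing the heights.}
Let $\kappa^c\to0$ in \eqref{GN}. Then $\Gamma\to\kappa^{pt-qs}\Gamma_0$.
Conjugate all operations by the diagonal operator that multiplies a path by
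$\prod_{i<j}\kappa^{(p_is_j-p_js_i)/2}$. Merging then has coefficient
$\kappa^{(pt-qs)/2}$, and splitting has coefficient
$\kappa^{(pt-qs)/2}\Gamma_0$. The relations $E_iF_j=F_jE_i$ survive both the
limit and the conjugation.

\medskip\noindent\emph{Step 2: $EF$ is the intertwiner.}
Merging is a module map
\[
V(u+q/2,p)\otimes V(u-p/2,q)\to V(u,p+q).
\]
Indeed, applied to $\ket s\otimes\ket t$, the conditions for
$e_1,f_0,f_1,e_0$ reduce to
\[
[y+y']=\kappa^{\pm y'}[y]+\kappa^{\mp y}[y'],
\]
with $(y,y')=(s,t)$ for the first two generators and $(y,y')=(p-s,q-t)$ for
the last two. The truncation at $s+t=N$ is consistent because $[N]=0$.

Splitting is the adjoint of merging for the forms above. Taking adjoints
exchanges $e_i$ with $f_i$ and reverses the sign of the rapidities. So
splitting is a module map $V(u,p+q)\to V(u-q/2,p)\otimes V(u+p/2,q)$.

Write $V_{u^-,u^+}$ for $V(u,p)$. We have shown that splitting and merging are
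module maps
\[
V_{y_1,y_3}\to V_{y_1,y_2}\otimes V_{y_2,y_3},\qquad
V_{y_2,y_3}\otimes V_{y_1,y_2}\to V_{y_1,y_3} .
\]
Hence $F$ and $E$ are module maps
\[
V_{u^-,u^+}\otimes V_{v^-,v^+}\xrightarrow{\ F\ }
V_{u^-,v^+}\otimes V_{v^-,u^+}\xrightarrow{\ E\ }
V_{v^-,v^+}\otimes V_{u^-,u^+} .
\]
Since $EF$ fixes $\ket0\otimes\ket0$, the Deguchi-Akutsu matrix is $EF$ times
\eqref{norm}.

\medskip\noindent\emph{Step 3: The partition function.}
Properties 1 and 2 hold as before for the DWBC. In \eqref{diag}, the ratios
of $g$'s are replaced by
\[
\kappa^{(x_i^\pm-x_{i+1}^\pm)(s_{i+1}-s_i)/2},
\]
with the upper signs for $F_i$ and the lower signs for $E_i$. These are
ratios of values of $\kappa^{\sum_ks_kx_k^\pm/2}$, so they telescope to
$\kappa^{n\sum_j(u_j-v_j)}$. Passing to orthonormal bases contributes
$\prod_j([q_j]_n/[p_j]_n)^{1/2}$. So, before multiplication by the $L^2$
factors \eqref{norm}, the partition function is
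\[
\kappa^{n\sum_j(u_j-v_j)}\,
\frac{\prod_j([p_j]_n[q_j]_n)^{1/2}\prod_{i<j}[u_i^+-u_j^-]_n[v_j^+-v_i^-]_n}
     {\prod_{i,j}[u_i^+-v_j^-]_n} .
\]
Now $[y]_n$ is a constant times
$\kappa^{-ny}\prod_{k=0}^{n-1}(1-\rho^k\kappa^{2y})$. The constants cancel,
and the products in the denominator cancel against \eqref{norm}. The fields
drop out of the remaining power of $\kappa^n$, whose exponent is
\[
(L+1)\sum_j(u_j-v_j)-\sum_{i<j}(u_i-u_j+v_j-v_i)=2\sum_jj\,(u_j-v_j).
\]
As $\kappa^{2(u_j-v_j)}=\xi_j/\zeta_j$, this is the stated formula.
\end{proof}

As a check on conventions, for $N=2$ this construction gives the weights
\[
1-\alpha\beta x,\quad x-\alpha\beta,\quad \beta-\alpha x,\quad
\alpha-\beta x,\quad x\theta,\quad\theta,
\]
where $\theta=\sqrt{(1-\alpha^2)(1-\beta^2)}$. For $N=3$ it gives the vertex
with all labels $1$ the weight
$(x-\alpha\beta)(1-\rho\alpha\beta x)+(1+\rho)(\alpha-\beta x)(\beta-\alpha x)$.
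These agree with Appendix A of \cite{fwz1}, where labels start at $1$.

\section{Remarks}

The restriction of Section {\bf 3} can be imposed on several groups of
colours at once. Take $d$ groups of $N-1$ colours, each with its own generic
scalar height, and $f$ further colours with generic heights. The resulting
model has $N^d2^f$ states per edge, and Corollary~\ref{dwpf} gives its DWPF.

If only the initial boundary is nested, Property 1 still applies. The
partition function is then an explicit product times a matrix element of
$E_{i_m}\cdots E_{i_1}$. For $n=1$, Motegi \cite{m1} expressed partition
functions of this kind through elliptic Schur-type functions. We have not
evaluated these matrix elements for $n\ge2$.

We have also not treated $gl(m|n)$ with $m,n\ge2$ at a generic crossing
parameter. The same argument would apply to any model with merges and splits
that satisfy Lemmas~\ref{assoc} and \ref{square} and have Properties 1 and 2.
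Kac modules are natural candidates.

\end{document}
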